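\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem{problem}{Problem}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}

\title{Berge's path partition conjecture for paths with at least $k-1$ vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A partition of the vertices of a digraph into directed paths is $k$-optimal if it minimises the sum of $\min\{|P|,k\}$ over its paths $P$. Berge conjectured in 1982 that, given such a partition, there are $k$ disjoint stable sets such that each path $P$ meets $\min\{|P|,k\}$ of them. For every $k$ and every digraph, we find $k$ disjoint stable sets which achieve this for all paths with at least $k-1$ vertices. This proves the conjecture for partitions with no shorter paths. It generalises both the theorem of Aharoni and Hartman, where all paths have at least $k$ vertices, and the theorem of Berger and Hartman, where $k=2$. The full conjecture remains open.

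We also obtain new cases of the dual conjecture of Aharoni, Hartman and Hoffman.
\end{abstract}

\section{Introduction}
Several classical theorems on chains and antichains have counterparts in arbitrary digraphs, with directed paths in place of chains and stable sets in place of antichains. Dilworth's theorem \cite{Dil50} corresponds to the Gallai--Milgram theorem \cite{GM60}, and its dual corresponds to the Gallai--Roy theorem \cite{Gal68,Roy67}. This paper concerns the counterpart of the Greene--Kleitman theorem \cite{GK76} on unions of $k$ antichains.

A \emph{path partition} of a digraph $D$ is a family $\cP$ of disjoint directed paths covering its vertices. Writing $|P|$ for the number of vertices of $P$, the \emph{$k$-norm} of $\cP$ is
\[
|\cP|_k=\sum_{P\in\cP}\min\{|P|,k\},
\]
and $\cP$ is \emph{$k$-optimal} if no path partition of $D$ has smaller $k$-norm. A \emph{partial $k$-colouring} is a family of $k$ disjoint, possibly empty, stable sets, called its \emph{classes}. It is \emph{orthogonal} to a path $P$ if $P$ meets $\min\{|P|,k\}$ classes, and orthogonal to $\cP$ if it is orthogonal to every path of $\cP$.

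\begin{conjecture}[Berge \cite{Ber82}]\label{conj:berge}
Every $k$-optimal path partition of a digraph has an orthogonal partial $k$-colouring.
\end{conjecture}

This strengthens a conjecture of Linial \cite{Lin81}, which only asks for a partial $k$-colouring covering at least $|\cP|_k$ vertices. Linial's conjecture was recently proved by Lei, Shi and Yang \cite{LSY26}. Their colouring comes from a depth-first search and need not be orthogonal to a prescribed partition.

Conjecture \ref{conj:berge} is known for some classes of digraphs, including acyclic digraphs \cite{AHH85,Cam86} and locally in-semicomplete digraphs \cite{SLSL17}; see \cite{Har06} for a survey. For arbitrary digraphs, it holds when $k=1$ \cite{GM60,Lin78}, when no path of the partition has more than $k$ vertices \cite{Ber82}, and when no path of the digraph has more than $k+3$ vertices \cite{Her16}. The two results closest to ours are the following.

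\begin{theorem}[Aharoni--Hartman \cite{AH93}]\label{thm:AH}
Conjecture \ref{conj:berge} holds for partitions in which every path has at least $k$ vertices.
\end{theorem}

\begin{theorem}[Berger--Hartman \cite{BH08}]\label{thm:BH}
Conjecture \ref{conj:berge} holds for $k=2$.
\end{theorem}

Berger and Hartman \cite{BH12} later gave a single network flow argument for the cases known at the time, with the exception of $k=2$. We show that Theorems \ref{thm:AH} and \ref{thm:BH} are special cases of one statement, valid for every $k$.

\begin{theorem}\label{thm:main}
Let $k\geq 1$ and let $\cP$ be a $k$-optimal path partition of a digraph $D$. Then $D$ has a partial $k$-colouring which is orthogonal to every path of $\cP$ with at least $k-1$ vertices. In particular, Conjecture \ref{conj:berge} holds for partitions in which every path has at least $k-1$ vertices.
\end{theorem}

Our proof also handles shorter paths, provided that they can be linked up sufficiently well. Call a path of $\cP$ \emph{long} if it has more than $k$ vertices, and \emph{short} otherwise.

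\begin{theorem}\label{thm:general}
Let $\cP$ be a $k$-optimal path partition of a digraph $D$, and let $U$ be the set of vertices on its short paths. Suppose that $D[U]$ has an acyclic spanning subdigraph $J$ containing the short paths, such that every vertex of $U$ with an in-neighbour outside $U$ lies on a path of $J$ with at least $k-1$ vertices. Then $\cP$ has an orthogonal partial $k$-colouring.
\end{theorem}

The hypothesis holds automatically when $k\leq 2$, and also when there are no long paths. For the first open value of $k$ it gives the following.

\begin{corollary}\label{cor:three}
Let $\cP$ be a $3$-optimal path partition in which every one-vertex path has a neighbour on another short path. Then $\cP$ has an orthogonal partial $3$-colouring.
\end{corollary}

There is a dual conjecture in which the number of paths is fixed. An \emph{$m$-pack} is a family of at most $m$ disjoint paths, and it is \emph{optimal} if it covers as many vertices as possible. A \emph{colouring} is a partition of the vertex set into stable sets. It is \emph{orthogonal} to an $m$-pack if each class $C$ meets $\min\{|C|,m\}$ paths of the pack.

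\begin{conjecture}[Aharoni--Hartman--Hoffman \cite{AHH85}]\label{conj:AHH}
Every optimal $m$-pack of a digraph has an orthogonal colouring.
\end{conjecture}

Lei, Shi and Yang \cite{LSY26} showed that Conjecture \ref{conj:berge} implies Conjecture \ref{conj:AHH}. Using Theorem \ref{thm:BH}, they deduced Conjecture \ref{conj:AHH} for $n$-vertex digraphs when $m\geq\lfloor n/3\rfloor$. Their reduction, combined with Theorem \ref{thm:general}, extends this as follows.

\begin{corollary}\label{cor:packs}
Let $k,m\geq 1$, and let $\cQ$ be an optimal $m$-pack of a digraph $D$ which does not contain $m+1$ disjoint paths with $k+1$ vertices each. Let $U$ be the set of vertices missed by $\cQ$. If $D[U]$ has an acyclic spanning subdigraph in which every vertex lies on a path with at least $k-1$ vertices, then $\cQ$ has an orthogonal colouring.
\end{corollary}

Taking $k=2$ recovers the range $m\geq\lfloor n/3\rfloor$. Taking $k=3$ gives the range $m\geq\lfloor n/4\rfloor$ whenever $D[U]$ has no isolated vertex.

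\medskip
Let us deduce Theorem \ref{thm:main} and Corollary \ref{cor:three} from Theorem \ref{thm:general}. For Theorem \ref{thm:main}, delete the vertices of all paths of $\cP$ with fewer than $k-1$ vertices. The remaining paths form a $k$-optimal partition of the remaining digraph, since a better partition could be combined with the deleted paths to improve $\cP$. Theorem \ref{thm:general} now applies, with $J$ the union of the remaining short paths.

For Corollary \ref{cor:three}, let $J$ be a maximal acyclic spanning subdigraph of $D[U]$ containing the short paths. The ends of each arc of $D[U]$ are joined by a path of $J$, in one direction or the other. As $D[U]$ has no isolated vertex, every vertex of $U$ lies on an arc of $J$, as required.

\medskip
To prove Theorem \ref{thm:general}, we start by placing the colours $1,\dots,k$ on the last $k$ vertices of each long path, and by colouring $U$ increasingly along $J$. When an arc joins two vertices of the same colour, we change the colouring at its head. On a long path we move the colour one step backwards, as in the usual proof of the Gallai--Milgram theorem. In $U$ we increase the colour. The optimality of $\cP$ guarantees that there is room for these moves, as long as the arcs that we have used create no directed cycle.

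Moves on long paths only disturb lower colours, so on their own they can be carried out from the highest colour downwards. A move in $U$ disturbs higher colours and forces us to start again. The key observation is that, under our hypothesis, such a move takes a vertex to its largest possible colour. The sequence of arcs which led to the move then has no slack, and no later move can disturb it. We keep this sequence and discard the other arcs used in that round.

Section \ref{sec:prelim} sets up the labellings which encode our colourings. Theorem \ref{thm:general} is proved in Section \ref{sec:proof} and Corollary \ref{cor:packs} in Section \ref{sec:packs}. Section \ref{sec:open} discusses what remains open.

\section{Preliminaries}\label{sec:prelim}
Digraphs are finite and have no loops or parallel arcs, although they may have cycles of length two. All paths and cycles are directed. An arc $uv$ has \emph{tail} $u$ and \emph{head} $v$. A set of vertices is \emph{stable} if it spans no arc.

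We use the standard optimality conditions for minimum cost circulations; see \cite[Chapter 9]{AMO93}.

\begin{theorem}\label{thm:flow}
Consider a network in which each arc $yz$ has an integer cost $\gamma(yz)$ and a capacity which is a positive integer or infinite. Let $\varphi$ be an integral circulation whose cost is minimum among all integral circulations. Then there is an integer-valued function $p$ on the nodes such that, for every arc $yz$,
\begin{align*}
p(z)&\geq p(y)-\gamma(yz) &&\text{if $\varphi(yz)$ is less than the capacity of $yz$,}\\
p(z)&\leq p(y)-\gamma(yz) &&\text{if $\varphi(yz)>0$.}
\end{align*}
\end{theorem}

Until the end of Section \ref{sec:proof}, we fix $D$, $k$, $\cP$, $U$ and $J$ as in Theorem \ref{thm:general}, and write $V$ for the vertex set of $D$. Adding arcs to $J$ while keeping it acyclic preserves the hypothesis. We may therefore assume, as in the usual proof of the Gallai--Roy theorem, that $J$ is a maximal acyclic spanning subdigraph of $D[U]$.

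\subsection{Frames and labellings}
Let $B$ be the union of $J$ and the long paths. This is an acyclic spanning subdigraph of $D$. A \emph{frame} is an acyclic spanning subdigraph of $D$ which contains $B$.

Given $f\colon V\to\mathbb{Z}$, define
\[
f^-(v)=\begin{cases}
f(v)-1 & \text{if } v\in U,\\
0 & \text{if $v$ is the first vertex of a long path},\\
f(w) & \text{if $w$ immediately precedes $v$ on a long path}.
\end{cases}
\]
Note that $f\leq h$ pointwise implies $f^-\leq h^-$ pointwise. A \emph{labelling} of a frame $H$ is a function $f\colon V\to\{0,1,\dots,k\}$ such that
\begin{enumerate}[label=(L\arabic*)]
\item $f(v)\geq 1$ for $v\in U$, and $f(v)=k$ if $v$ is the last vertex of a long path;
\item $f(v)\leq f^-(v)+1$ for every vertex $v$;
\item $f(u)\leq f^-(v)$ for every arc $uv$ of $H$.
\end{enumerate}
Condition (L3) is automatic for the arcs of long paths, and for the arcs of $J$ it says that $f$ strictly increases along them. A labelling of $H$ is also a labelling of every frame contained in $H$.

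The next lemma is the only place where the optimality of $\cP$ is used. Its proof is the familiar network flow argument for acyclic digraphs, which goes back to Frank's treatment of posets \cite{Fra80}; see also \cite{BH12,Her16,LSY26}.

\begin{lemma}\label{lem:exists}
Every frame has a labelling.
\end{lemma}
\begin{proof}
Let $H$ be a frame. Form a network with nodes $s$, $t$ and $v_\inn,v_\out$ for $v\in V$. Each arc $v_\inn v_\out$ has capacity $1$ and cost $-1$. The other arcs have infinite capacity. They are the arc $ts$, of cost $k$, and the following arcs of cost $0$: the arcs $sv_\inn$ and $v_\out t$ for $v\in V$, and the arc $u_\out v_\inn$ for each arc $uv$ of $H$.

Since $H$ is acyclic, every cycle of the network uses $ts$. Integral circulations therefore correspond to families of disjoint paths of $H$, and a family of $j$ paths covering $q$ vertices has cost $kj-q$. Adding the uncovered vertices as one-vertex paths gives a path partition of $D$ with $k$-norm at most $kj+|V|-q$. Hence every integral circulation has cost at least $|\cP|_k-|V|$. The circulation given by the long paths of $\cP$ has exactly this cost. Apply Theorem \ref{thm:flow} to it, and shift $p$ so that $p(s)=0$.

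The arcs of infinite capacity give $p(v_\inn)\geq 0$ and $p(v_\out)\leq p(t)\leq k$ for all $v\in V$, and $p(u_\out)\leq p(v_\inn)$ for every arc $uv$ of $H$. Equality holds on each of these arcs that carries flow. Moreover, $p(v_\out)\geq p(v_\inn)+1$ for $v\in U$, and $p(v_\out)\leq p(v_\inn)+1$ for $v\notin U$.

Set $f(v)=p(v_\out)$, so that $f\leq k$. For $v\in U$ we have $f^-(v)\geq p(v_\inn)\geq 0$. For $v\notin U$, the equalities along the long paths give $f^-(v)=p(v_\inn)\geq 0$, and $f(v)=k$ if $v$ is a last vertex. It follows that $f$ is non-negative and satisfies (L1)--(L3).
\end{proof}

The hypothesis on $J$ enters through the following observation.

\begin{lemma}\label{lem:window}
Let $v\in U$ have an in-neighbour outside $U$. Then any two labellings $f,g$ of $B$ satisfy $g(v)\leq f(v)+1$.
\end{lemma}
\begin{proof}
Let $v$ be the $i$th vertex of a path of $J$ with $\ell\geq k-1$ vertices. Both labellings strictly increase along this path and take values in $\{1,\dots,k\}$ on it. Thus $f(v)\geq i$ and $g(v)\leq k-(\ell-i)\leq i+1$.
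\end{proof}

A labelling $f$ is \emph{monotone} if $f^-(v)\leq f(v)$ for all $v$. For a monotone labelling $f$, we say that $v$ is \emph{coloured} by $f$ if $f(v)=f^-(v)+1$, in which case its \emph{colour} is $f(v)$.

Every vertex of $U$ is coloured, and the vertices of a short path have distinct colours. Along a long path, $f$ climbs from $0$ to $k$ in steps of $0$ or $1$, so the path has exactly one vertex of each colour $1,\dots,k$. A \emph{conflict} of $f$ is an arc of $D$ whose ends are both coloured and have the same colour. To prove Theorem \ref{thm:general}, it suffices to find a monotone labelling of $B$ with no conflict.

\begin{lemma}\label{lem:add}
Let $f$ be a monotone labelling of a frame $H$, and let $uv$ be a conflict of $f$. Then $uv$ is not an arc of $H$, and $H+uv$ is a frame. Moreover, $u$ and $v$ are not both in $U$.
\end{lemma}
\begin{proof}
For any path $x_0x_1\dots x_\ell$ of $H$ with $\ell\geq 1$, monotonicity and (L3) give
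\[
f(x_0)\leq f^-(x_1)\leq f(x_1)\leq\dots\leq f^-(x_\ell).
\]
Since $f(u)=f(v)$ is greater than $f^-(u)=f^-(v)$, there is no path of $H$ between $u$ and $v$ in either direction. This proves the first two statements. If $u,v\in U$, then $J+uv$ would contradict the maximality of $J$.
\end{proof}

\subsection{Ramps}
We say that a monotone labelling $f$ of $B$ is \emph{forced} by a frame $H$ if $g(x)\geq f(x)$ for every labelling $g$ of $H$ and every vertex $x$ coloured by $f$. Here $g$ need not be monotone. If $f$ is forced by $H$, then it is forced by every frame containing $H$.

For a vertex $v$ and an integer $c\geq 1$, we define the \emph{ramp} $\rho=\rho_{v,c}\colon V\to\mathbb{Z}$ as follows.
\begin{itemize}
\item If $v=x_t$ lies on the long path $x_1\dots x_\ell$, then
\[
\rho(x_j)=\begin{cases}\max\{0,\,c-(t-1-j)\} & \text{if } j<t,\\ c & \text{if } j\geq t.\end{cases}
\]
\item If $v\in U$ and $J$ contains a path from $v$ to $x$, then $\rho(x)$ is $c$ plus the largest number of vertices on such a path. In particular, $\rho(v)=c+1$.
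\end{itemize}
In both cases $\rho$ is zero at all other vertices. Maxima of functions are taken pointwise.

\begin{lemma}\label{lem:ramp}
Let $f$ be a monotone labelling of $B$ which is forced by a frame $H$. Let $uv$ be an arc of $H$ and let $c\geq 1$ be an integer such that $g(u)\geq c$ for every labelling $g$ of $H$. Then $h=\max\{f,\rho_{v,c}\}$ is a monotone labelling of $B$ which is forced by $H$, and $h^-(v)\geq c$.
\end{lemma}
\begin{proof}
Write $\rho=\rho_{v,c}$ and let $g$ be an arbitrary labelling of $H$; there is at least one by Lemma \ref{lem:exists}. By (L3), we have $g^-(v)\geq c$.

Suppose first that $v\in U$. Then $g(v)\geq c+1$ and $g$ strictly increases along the arcs of $J$, so $g\geq\rho$. Every vertex of $U$ is coloured by $f$, so also $g\geq f$ on $U$. Hence $h\leq g\leq k$ on $U$. For an arc $xy$ of $J$ we have $f(y)>f(x)$, and $\rho(y)>\rho(x)$ unless $\rho(x)=0$. Therefore $h(y)>h(x)$. Since $h=f$ outside $U$ and $h(v)\geq c+1$, the lemma holds in this case.

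Now suppose that $v=x_t$ lies on the long path $x_1\dots x_\ell$. As $g^-(v)\geq c\geq 1$, we have $t\geq 2$ and $g(x_{t-1})\geq c$. By (L2),
\begin{equation}\label{eq:ramp}
g(x_j)\geq\rho(x_j)\qquad\text{for all } j<t.
\end{equation}
In particular, $c\leq k$ and $\rho(x_1)\leq g(x_1)\leq 1$. Thus both of the sequences
\[
0,f(x_1),\dots,f(x_\ell)\qquad\text{and}\qquad 0,\rho(x_1),\dots,\rho(x_\ell)
\]
increase in steps of $0$ or $1$, and so does their maximum. Also $h(x_\ell)=k$, and $h=f$ off this path. So $h$ is a monotone labelling of $B$, and $h^-(v)\geq\rho(x_{t-1})=c$.

Finally, let $x$ be coloured by $h$. If $h(x)=f(x)$, then $f^-(x)\leq h^-(x)<f(x)$. So $x$ is coloured by $f$, and $g(x)\geq h(x)$. Otherwise $x=x_j$ for some $j$, and $h(x)=\rho(x)$. We cannot have $j\geq t$, as this would give $h^-(x)\geq c=h(x)$. Hence $g(x)\geq h(x)$ by \eqref{eq:ramp}.
\end{proof}

\section{Colourings orthogonal to path partitions}\label{sec:proof}
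Call $(K,f)$ a \emph{good pair} if $K$ is a frame and the following two conditions hold.
\begin{enumerate}[label=(G\arabic*)]
\item The function $f$ is a monotone labelling of $K$ which is forced by $K$.
\item If $x$ is the tail of an arc of $K$ that is not in $B$, then $g(x)\leq f(x)$ for every labelling $g$ of $K$.
\end{enumerate}
The \emph{weight} of the pair is $\sum_{v\in U}f(v)$. Theorem \ref{thm:general} will follow by applying the next lemma to a good pair of maximum weight.

\begin{lemma}\label{lem:progress}
Suppose that every monotone labelling of $B$ has a conflict. Then for every good pair there is a good pair of larger weight.
\end{lemma}
\begin{proof}
Let $(K,f)$ be a good pair, and let $T$ be the set of tails of the arcs of $K$ that are not in $B$. Set $H_1=K$ and $f_1=f$, and carry out the following step for $i=1,2,\dots$.
\begin{quote}
Choose a conflict $u_iv_i$ of $f_i$ whose colour $c_i$ is as large as possible. Set $H_{i+1}=H_i+u_iv_i$ and $\rho_i=\rho_{v_i,c_i}$. If $v_i\in U$, stop. Otherwise, set $f_{i+1}=\max\{f_i,\rho_i\}$.
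\end{quote}
Our first claim shows that these steps are well defined, and that they never change the label of a tail that is already in use.

\begin{claim}\label{cl:steps}
Whenever $f_i$ is defined, the following statements hold.
\begin{enumerate}[label=(\alph*)]
\item $H_i$ is a frame, and $f_i$ is a monotone labelling of $H_i$ which is forced by $H_i$.
\item $f_i(x)=f(x)$ for all $x\in T\cup U$, and $f_i(u_j)=c_j$ for all $j<i$.
\item For all $j<i$, every conflict of $f_i$ has colour at most $c_j$.
\end{enumerate}
\end{claim}
\begin{proof}
For $i=1$ this follows from (G1). Suppose that the claim holds for $i$ and that $v_i\notin U$. By Lemma \ref{lem:add}, $H_{i+1}$ is a frame. The vertex $u_i$ has colour $c_i$ in $f_i$, which is forced by $H_{i+1}$. So Lemma \ref{lem:ramp} applies, and shows that $f_{i+1}$ is a monotone labelling of $B$ which is forced by $H_{i+1}$ and satisfies $f_{i+1}^-(v_i)\geq c_i$.

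Say that $x$ is \emph{raised} in step $i$ if $f_{i+1}(x)>f_i(x)$. On the long path containing $v_i$, the labelling $f_i$ is already at least $c_i$ from $v_i$ onwards. Hence a raised vertex $x$ lies before $v_i$ on this path, and
\begin{equation}\label{eq:raised}
f_i(x)<f_{i+1}(x)=\rho_i(x)\leq c_i.
\end{equation}
Furthermore,
\[
f_{i+1}^-(x)=\max\{f_i^-(x),\,\rho_i(x)-1\}=\rho_i(x)-1,
\]
so $x$ is coloured by $f_{i+1}$.

Let $g$ be a labelling of $H_{i+1}$, which exists by Lemma \ref{lem:exists}. If some $x\in T$ were raised, we would have $g(x)\geq f_{i+1}(x)>f(x)$. This contradicts (G2), because $g$ is also a labelling of $K$. For $j\leq i$, statements (b) and (c) and the choice of $u_i$ give $f_i(u_j)=c_j\geq c_i$, so $u_j$ is not raised by \eqref{eq:raised}. No vertex of $U$ is raised either. This proves (b) for $i+1$.

We have just seen that the tails of the arcs of $H_{i+1}$ outside $B$ keep their labels. Since $f_{i+1}^-\geq f_i^-$ and $f_{i+1}^-(v_i)\geq c_i$, all these arcs satisfy (L3) for $f_{i+1}$. This proves (a).

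Finally, suppose that $x$ has a colour greater than $c_i$ in $f_{i+1}$. Then $x$ was not raised, so $f_i^-(x)\leq f_{i+1}^-(x)<f_i(x)$, and $x$ has the same colour in $f_i$. By the choice of $c_i$, no conflict of $f_{i+1}$ has colour greater than $c_i$. As $c_i\leq c_j$ for $j<i$, this proves (c).
\end{proof}

Each step adds a new arc by Lemma \ref{lem:add}, and by assumption a conflict is always available. The process therefore stops at some step $r$, with $v_r\in U$. By Lemma \ref{lem:add} again, $u_r\notin U$, so Lemma \ref{lem:window} applies to $v_r$.

We now trace back the steps which were responsible for this last conflict. For each $i\leq r$ we have $f(u_i)\leq f_i(u_i)=c_i$. If $f(u_i)<c_i$, then $u_i$ was raised to the value $c_i$ in some step $j<i$, and we call $j$ the \emph{parent} of $i$. In this case $u_i$ lies before $v_j$ on a long path and $\rho_j(u_i)=c_i\geq 1$. So, for some $d\geq 0$,
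\begin{equation}\label{eq:parent}
u_i \text{ lies exactly $d+1$ places before } v_j \quad\text{and}\quad c_i=c_j-d.
\end{equation}
Starting from $r$ and repeatedly passing to the parent, we obtain indices $i_1<\dots<i_q=r$, each the parent of the next, with $f(u_{i_1})=c_{i_1}$. Let $I=\{i_1,\dots,i_q\}$ and
\[
K'=K+\{u_iv_i : i\in I\}.
\]
This is a frame, since it is contained in $H_{r+1}$, which is a frame by Lemma \ref{lem:add}.

\begin{claim}\label{cl:rigid}
Every labelling $g$ of $K'$ satisfies $g(u_i)=c_i$ for all $i\in I$.
\end{claim}
\begin{proof}
Write $e_i=g(u_i)-c_i$. We have $f(u_{i_1})=c_{i_1}$ and
\[
f^-(u_{i_1})\leq f_{i_1}^-(u_{i_1})=c_{i_1}-1,
\]
so $u_{i_1}$ is coloured by $f$. Hence $e_{i_1}\geq 0$ by (G1).

Let $j\in I$ be the parent of $i\in I$, and take $d$ as in \eqref{eq:parent}. Applying (L2) $d$ times and then (L3) gives
\[
g(u_i)\geq g^-(v_j)-d\geq g(u_j)-d.
\]
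Thus $e_i\geq e_j$.

Finally, $f(v_r)=f_r(v_r)=c_r$. Condition (L3) and Lemma \ref{lem:window} now give
\[
g(u_r)\leq g(v_r)-1\leq f(v_r)=c_r.
\]
Altogether, $0\leq e_{i_1}\leq\dots\leq e_{i_q}\leq 0$.
\end{proof}

Define
\[
f'=\max\{f,\rho_{i_1},\dots,\rho_{i_q}\}.
\]
The labelling $f$ is forced by $K'$. By Claim \ref{cl:rigid}, we may apply Lemma \ref{lem:ramp} in the frame $K'$ once for each $i\in I$. It shows that $f'$ is a monotone labelling of $B$ which is forced by $K'$, and that
\begin{equation}\label{eq:heads}
(f')^-(v_i)\geq c_i\qquad\text{for all } i\in I.
\end{equation}
It remains to control $f'$ on the set $T'=T\cup\{u_i:i\in I\}$, which consists of the tails of the arcs of $K'$ that are not in $B$.

\begin{claim}\label{cl:tails}
For every $x\in T'$ and every labelling $g$ of $K'$, we have $g(x)\leq f_r(x)=f'(x)$.
\end{claim}
\begin{proof}
By Claim \ref{cl:steps}(b) and the choice of $u_r$, we have $f_r(x)=f(x)$ for $x\in T$, and $f_r(u_i)=c_i$ for $i\in I$. The inequality $g(x)\leq f_r(x)$ therefore follows from (G2) and Claim \ref{cl:rigid}.

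If $x\in T$ or $x=u_{i_1}$, then $f'(x)\geq f(x)=f_r(x)$. If $x=u_i$, where $i\in I$ has parent $j\in I$, then $f'(x)\geq\rho_j(x)=c_i=f_r(x)$. So $f'\geq f_r$ on $T'$.

For the reverse inequality, note that $f_r=\max\{f,\rho_1,\dots,\rho_{r-1}\}$ and that $\rho_r$ vanishes outside $U$. Hence $f'\leq f_r$ outside $U$. If $x\in T'\cap U$, then $x$ is coloured by $f'$, which is forced by $K'$. So $f'(x)\leq g(x)\leq f_r(x)$.
\end{proof}

Since $K'$ has a labelling by Lemma \ref{lem:exists}, Claim \ref{cl:tails} shows that $f'=f_r$ on $T'$. If $xy$ is an arc of $K$ that is not in $B$, it follows that
\[
f'(x)=f(x)\leq f^-(y)\leq (f')^-(y).
\]
For $i\in I$, it follows from \eqref{eq:heads} that $f'(u_i)=c_i\leq (f')^-(v_i)$. So $f'$ is a labelling of $K'$, and $(K',f')$ satisfies (G1). It satisfies (G2) by Claim \ref{cl:tails}. Its weight is larger than that of $(K,f)$, because $f'\geq f$ and $f'(v_r)\geq c_r+1>f(v_r)$.
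\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
We first exhibit a good pair. For $v\in U$, let $f(v)$ be the largest number of vertices on a path of $J$ ending at $v$. On a long path $x_1\dots x_\ell$, let $f(x_j)=\max\{0,\,k-(\ell-j)\}$. By (L1)--(L3), every labelling $g$ of $B$ satisfies $g\geq f$. Such a labelling exists by Lemma \ref{lem:exists}, so $f\leq k$. Thus $f$ is a monotone labelling of $B$ which is forced by $B$. Condition (G2) is vacuous for $K=B$, so $(B,f)$ is a good pair.

Weights are at most $k|U|$, so there is a good pair of maximum weight. By Lemma \ref{lem:progress}, some monotone labelling of $B$ must have no conflict. Its $k$ colour classes are stable. Each long path meets all of them, and the vertices of each short path lie in distinct classes. They therefore form a partial $k$-colouring orthogonal to $\cP$.
\end{proof}

\section{Colourings orthogonal to path packs}\label{sec:packs}
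The reduction in this section is due to Lei, Shi and Yang \cite[Lemmas 3.1 and 3.2]{LSY26}. We include the argument, with paths in place of their transitive tournaments, in order to check that Theorem \ref{thm:general} applies.

\begin{proof}[Proof of Corollary \ref{cor:packs}]
If $\cQ$ covers every vertex, then the colouring by singletons is orthogonal to it. Otherwise, optimality implies that $\cQ$ consists of exactly $m$ paths $Q_1,\dots,Q_m$.

Let $\lambda_j$ be the largest number of vertices covered by a $j$-pack of $D$. At most $m$ paths of any pack have more than $k$ vertices, so deleting the shortest paths from an optimal $j$-pack shows that
\begin{equation}\label{eq:concave}
\lambda_j\leq\lambda_m+k(j-m)\qquad\text{for all } j>m.
\end{equation}

Form $D'$ from $D$ by adding $m$ disjoint paths $W_1,\dots,W_m$, each on $k$ new vertices, together with all arcs from the new vertices to the vertices of $D$. Let $N$ be the number of vertices of $D'$. Let $\cP$ consist of the concatenations $W_iQ_i$ and a one-vertex path for each vertex of $U$. Then $|\cP|_k=N-\lambda_m$.

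We claim that $\cP$ is $k$-optimal in $D'$. Take any path partition of $D'$, and let $P_1,\dots,P_j$ be its paths with more than $k$ vertices. Its $k$-norm is $N-\sum_{i=1}^j(|P_i|-k)$. Each $P_i$ consists of at most $k$ new vertices followed by a path of $D$, and there are $km$ new vertices in total. Hence
\[
\sum_{i=1}^j(|P_i|-k)\leq\lambda_j+k\min\{j,m\}-kj\leq\lambda_m,
\]
where we use $\lambda_j\leq\lambda_m$ when $j\leq m$ and \eqref{eq:concave} when $j>m$. This proves the claim.

The short paths of $\cP$ cover exactly $U$, so Theorem \ref{thm:general} gives a partial $k$-colouring of $D'$ orthogonal to $\cP$. Each of its classes meets every $W_iQ_i$. A class containing a vertex of $D$ contains no new vertex, and so it meets every $Q_i$. These classes cover $U$. Keep them, and put each remaining vertex of $D$ in a class of its own. Every such vertex lies on a path of $\cQ$, so the resulting colouring is orthogonal to $\cQ$.
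\end{proof}

\section{Open problems}\label{sec:open}
Our results do not settle Conjectures \ref{conj:berge} and \ref{conj:AHH} in full. The hypothesis of Theorem \ref{thm:general} is needed only in the last inequality in the proof of Claim \ref{cl:rigid}, which relies on $v_r$ having at most two possible labels. With three possible labels, the tails along the retained sequence of arcs may be raised again later, and we do not know how to keep the labelling monotone when this happens. The next case would include Conjecture \ref{conj:berge} for $k=3$.

\begin{problem}
Does Conjecture \ref{conj:berge} hold for partitions in which every path has at least $k-2$ vertices?
\end{problem}

The colourings that we construct have an extra property: the colours increase along every path of the partition. It would be interesting to know whether this can always be arranged.

\begin{problem}
Does every $k$-optimal path partition have an orthogonal partial $k$-colouring in which the colours strictly increase along each path?
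\end{problem}

\end{document}
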